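\documentclass[11pt,a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\segment}[1]{\overline{#1}}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Minimum cell separation in line segment arrangements\\ via two-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ segments in the plane with nonnegative weights, $k$ pairs of which intersect, and two points $a$ and $b$. Alt, Cabello, Giannopoulos, and Knauer proved that a lightest subset of the segments that separates $a$ from $b$ can be found in $\OO(nk+n^2\log n)$ time. We give a short, elementary proof of this theorem. Earlier proofs certify separation by a closed curve. We certify non-separation instead, by a two-coloring that changes exactly where the segments cross $\segment{ab}$. The geometry then reduces to two parity observations, one about a triangle and one about the edges around a vertex. No separating curve is constructed, and the Jordan curve theorem is not used.
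\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ closed segments in the plane, each with a weight $w(s)\ge 0$, and let $k$ be the number of intersecting pairs. For $S'\subseteq S$, the \emph{cells} of the arrangement $\A(S')$ are the connected components of $\mathbb{R}^2\setminus\bigcup S'$, and $S'$ \emph{separates} two points if they lie in different cells. In the weighted {\sc $2$-Cells-Separation} problem we are given points $a,b\notin\bigcup S$ that are separated by $S$, and we look for a subset $S'$ of least total weight $w(S')$ that still separates them. If the segments are sensor beams, this is the cheapest way to notice everyone who travels from $a$ to $b$.

The main theorem of Alt, Cabello, Giannopoulos, and Knauer~\cite[Theorem~7]{ACGK11} states that the problem can be solved in $\OO(nk+n^2\log n)$ time.

\medskip
\noindent
{\bf Our results.} We give a simpler proof of that theorem, based on the following criterion.
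\begin{quote}
A set of segments leaves $a$ and $b$ in the same cell if and only if it can be painted with two colors so that, along each segment, the color changes exactly at $\segment{ab}$.
\end{quote}
For one direction we drag a point from $a$ to $b$ and switch the colors in one triangle at each step. The other direction is a degree count. A single segment can be painted in just two ways, so a set separates when one painting of some segment forces the opposite one. A cheapest such contradiction is a shortest path.

Zero weights, overlapping segments, and many segments through a point are all allowed. The only result we import is the running time of Dijkstra's algorithm.

\medskip
\noindent
{\bf Related work.} The proof in~\cite{ACGK11} turns closed walks of the intersection graph into closed curves. It verifies the 3-path condition, invokes the fundamental cycle method, uncrosses the resulting curve, and applies the Jordan curve theorem. Its time bound uses lowest common ancestor queries. Cabello and Giannopoulos~\cite{CG16} extend the 3-path approach to curves.

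The simplest previous proof we know, and the closest to ours, is by Kumar, Lokshtanov, Saurabh, Suri, and Xue~\cite[Section~3]{KLSSX22}, who simplify~\cite{KLSS21}. They show that a set of connected obstacles separates exactly when a labeled intersection graph has an odd cycle, and they find a lightest one by the standard device of taking two copies of each node. Spalding-Jamieson and Naredla~\cite{SN25} describe the doubled graph through the homology cover of the twice-punctured plane and obtain further bounds, including $\widetilde{\OO}(n^{7/3})$ for weighted segments. Our graph is this same doubled graph, so the algorithm below is due to these authors.

What we simplify is the proof that the graph captures separation. The argument of~\cite{KLSSX22} takes three topological statements as given:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] if the obstacles separate $a$ and $b$, then a cell boundary supplies a simple closed curve that separates them;
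\item[(ii)] such a curve crosses a reference $a$-$b$ curve an odd number of times;
\item[(iii)] every closed curve with an odd number of crossings, simple or not, separates $a$ and $b$.
\end{itemize}
For segments, (i) needs an argument, as a cell boundary may be neither simple nor connected. The curve is then rerouted through a reference point of each obstacle it visits, translated into a closed walk, and shortened to a cycle. The approach of~\cite{SN25} also starts from the crossing parity of closed curves. Our proof neither assumes nor passes through (i)--(iii), and it has no translation between curves and walks. All of that is replaced by Lemmas~\ref{le:triangle} and~\ref{le:count}, which are proved from first principles.

The ingredients have classical relatives. Replacing odd cycles by two-colorings is the idea of Harary's balance theorem~\cite{Har53}, of which Lemma~\ref{le:glue} is a version. The coloring criterion is a form of the duality between cuts and cycles in plane graphs. It is also a discrete, mod~$2$ analogue of Eilenberg's criterion~\cite{Eil36}, in which non-separation is witnessed by a continuous logarithm of $(z-a)/(z-b)$. Parity counting over a fan of triangles and the evenness of a face boundary are folklore.

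\section{Separating two cells}

A \emph{vertex} is an endpoint of a segment of $S$, or a point that is the entire intersection of two segments of $S$. There are at most $2n+k$ vertices, and any two intersecting segments have a vertex in common. We work in the real RAM model, where testing all pairs lists the vertices in $\OO(n^2)$ time.

We may assume that the line through $a$ and $b$ contains no vertex. Indeed, take coordinates with $a=(0,0)$ and $b=(1,0)$. Move $b$ to $(1,\varepsilon)$, where $\varepsilon>0$ is smaller than the distance from $b$ to $\bigcup S$ and smaller than every positive slope of a line joining $a$ to a vertex. This takes $\OO(n+k)$ time and keeps $b$ in its cell of $\A(S)$, so the same subsets separate.

A \emph{coloring} of $S'\subseteq S$ assigns a color $\chi(p)\in\{0,1\}$ to each vertex $p\in\bigcup S'$ so that, whenever vertices $p$ and $q$ lie on a common segment of $S'$,
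\begin{equation}\label{eq:rule}
	\chi(p)\neq\chi(q) \quad\Longleftrightarrow\quad \segment{pq}\mbox{ meets }\segment{ab}.
\end{equation}
A single segment $s$ has exactly two colorings, which we call $s^0$ and $s^1$. If $s$ misses $\segment{ab}$, they are the two constant maps. Otherwise they give one color to each side of the line through $a$ and $b$. In both cases $s^0$ and $s^1$ differ at every vertex of $s$.

\subsection{The algorithm}

Let $H$ be the graph with two nodes $s^0,s^1$ for each $s\in S$, in which nodes $s^i$ and $t^j$ with $s\ne t$ are adjacent when they agree at some common vertex of $s$ and $t$. We write $H[S']$ for the subgraph induced by the nodes of the segments in $S'$.

A \emph{flip path} is a path in $H$, without repeated nodes, from one node of a segment to the other node of the same segment. If the nodes of a flip path $\pi$ belong to the segments $s_0,s_1,\dots,s_m=s_0$, in this order, we set
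\[
	S(\pi)=\{s_1,\dots,s_m\}
	\qquad\mbox{and}\qquad
	\len(\pi)=w(s_1)+\dots+w(s_m).
\]
The algorithm finds a flip path $\pi^*$ of minimum length and returns $S(\pi^*)$.

\begin{lemma}\label{le:time}
	A flip path of minimum length, if one exists, can be found in $\OO(nk+n^2\log n)$ time.
\end{lemma}
\begin{proof}
	By~\eqref{eq:rule}, if $s^i$ and $t^j$ agree at one common vertex, they agree at all of them. Hence each intersecting pair contributes two edges, found in constant time, and $H$ is built in $\OO(n^2)$ time. Charge $w(t)$ for each step into a node of $t$, and run Dijkstra's algorithm from each of the $2n$ nodes. With Fibonacci heaps~\cite{FT87}, one run on a directed graph with $N$ nodes and $M$ arcs of nonnegative length takes $\OO(M+N\log N)$ time. Here this is $\OO(k+n\log n)$.
\end{proof}

\subsection{Correctness}

Fix a subset $S'\subseteq S$, and let $U$ be the cell of $\A(S')$ that contains $a$. The first two lemmas prove the coloring criterion.

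\begin{lemma}\label{le:triangle}
	If $b\in U$, then $S'$ has a coloring.
\end{lemma}
\begin{proof}
	Since $U$ is open and connected, it contains a polygonal path $a,x_1,\dots,x_m=b$. After moving $x_1,\dots,x_{m-1}$ slightly, the lines $ax_i$ are distinct and contain no vertex. We show by induction on $i$ that~\eqref{eq:rule} can be satisfied with $x_i$ in place of $b$. For $i=1$ a constant map works, because $\segment{ax_1}\subset U$.

	To pass from $x_i$ to $x_{i+1}$, switch the colors of all vertices inside the triangle $ax_ix_{i+1}$. Let $p,q$ be vertices on a common segment of $S'$. Then $\segment{pq}$ misses $a$ and the side $\segment{x_ix_{i+1}}$, which lie in $U$. It meets each of the other two sides at most once, and enters or leaves the triangle when it does. So exactly one of $p,q$ is switched if and only if $\segment{pq}$ meets exactly one of $\segment{ax_i}$ and $\segment{ax_{i+1}}$. That is, the left side of~\eqref{eq:rule} changes its truth value exactly when the right side does.
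\end{proof}

\begin{lemma}\label{le:count}
	If $S'$ has a coloring $\chi$, then $b\in U$.
\end{lemma}
\begin{proof}
	The vertices cut $\bigcup S'$ into the edges of a plane straight-line graph. Let $B$ be the set of edges that have $U$ on exactly one side. Thus crossing an edge takes us into or out of $U$ precisely when the edge is in $B$. A small circle around a vertex enters $U$ as often as it leaves it, so each vertex is an endpoint of an even number of edges of $B$. Therefore
	\[
		\sum_{\segment{pq}\in B}\bigl(\chi(p)+\chi(q)\bigr)
	\]
	is even. By~\eqref{eq:rule}, the odd terms of this sum belong to exactly those edges of $B$ that $\segment{ab}$ crosses. Hence $\segment{ab}$ crosses an even number of edges of $B$. As it starts in $U$ and avoids all vertices, it ends in $U$.
\end{proof}

The remaining steps are purely combinatorial.

\begin{lemma}\label{le:glue}
	The set $S'$ has a coloring if and only if $H[S']$ has no flip path.
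\end{lemma}
\begin{proof}
	Given a coloring $\chi$, choose for each $s\in S'$ the node that is the restriction of $\chi$ to $s$. A neighbor in $H[S']$ of a chosen node agrees with $\chi$ at some vertex, so it is chosen too. Hence no path of $H[S']$ joins the two nodes of a segment.

	Conversely, suppose there is no flip path. Number the components of $H[S']$, and let $c(v)$ be the number of the component containing the node $v$. For each $s\in S'$ we have $c(s^0)\neq c(s^1)$; choose the node with the smaller number. If two chosen nodes $s^i$ and $t^j$ disagreed at a common vertex, then $s^{1-i}t^j$ and $t^{1-j}s^i$ would be edges, giving the contradiction
	\[
		c(s^i)<c(s^{1-i})=c(t^j)<c(t^{1-j})=c(s^i).
	\]
	So the chosen nodes fit together into a coloring of $S'$.
\end{proof}

\begin{theorem}[Alt et al.~\cite{ACGK11}]\label{thm:separation}
	For $n$ segments with nonnegative weights and $k$ intersecting pairs, a minimum-weight subset separating $a$ and $b$ can be computed in $\OO(nk+n^2\log n)$ time.
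\end{theorem}
\begin{proof}
	By Lemmas~\ref{le:triangle}--\ref{le:glue}, a set $S'$ separates $a$ and $b$ if and only if $H[S']$ has a flip path. Since $S$ separates, $\pi^*$ exists. Since $\pi^*$ lies in $H[S(\pi^*)]$, the output $S(\pi^*)$ separates.

	Now let $S'$ be any separating set. Take a flip path $\pi$ in $H[S']$ with the fewest edges, and let $s_0,s_1,\dots,s_m=s_0$ be its segments. Then $s_1,\dots,s_m$ are distinct, because the part of $\pi$ between two occurrences of a segment would be a flip path with fewer edges. Consequently
	\[
		w(S(\pi^*))~\le~\len(\pi^*)~\le~\len(\pi)~=~w(S(\pi))~\le~w(S'),
	\]
	and the output is optimal. Lemma~\ref{le:time} gives the time bound.
\end{proof}

The bound of~\cite[Corollary~8]{ACGK11}, which includes the unweighted problem, follows as well.

\begin{corollary}
	If every weight is $0$ or $1$, then $\OO(n^2+nk)$ time suffices.
\end{corollary}
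\begin{proof}
	Every step in $H$ now costs $0$ or $1$. Each run of Dijkstra's algorithm in Lemma~\ref{le:time} can be replaced by a breadth-first search with a double-ended queue, which takes $\OO(n+k)$ time.
\end{proof}

The characterization of separating sets is no harder for obstacles that are connected finite unions of segments avoiding $a$ and $b$. Lemmas~\ref{le:triangle} and~\ref{le:count} apply to the constituent segments. An obstacle without a coloring separates $a$ and $b$ on its own. Every other obstacle, being connected, has exactly two colorings, and they differ at every vertex. For these obstacles the definition of $H$ and the proof of Lemma~\ref{le:glue} apply unchanged.

\end{document}
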